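\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\gx}{\mathfrak{X}}
\newcommand{\gy}{\mathfrak{Y}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
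\DeclareMathOperator{\Ext}{Ext}

\title{Frobenius manifolds from functions on free divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct Frobenius manifolds from functions on singular varieties. For a function with an isolated logarithmic critical point on an arbitrary free divisor, the base of the miniversal unfolding carries a flat metric compatible with its multiplication. The Euler field can be made conformal if the log canonical threshold of the divisor exceeds $1/2$, or if the data are weighted homogeneous, but not in general. As a corollary, we determine the functions on complete intersections and space curves whose $F$-manifold multiplication belongs to a family of Frobenius manifolds extending across the discriminant.
\end{abstract}

\section{Introduction}

The theory of primitive forms of K.~Saito and M.~Saito (\cite{KS83}, \cite{MS89}) turns the miniversal unfolding of a function on a smooth germ into a Frobenius manifold. With Mirror Symmetry in view, de~Gregorio \cite{dG05} proposed to look for the same structure on deformations of functions on singular varieties. He constructed the multiplication for functions on complete intersections and space curves, and the flat metric for functions on a node. Metrics were later obtained for weighted homogeneous functions on plane curves \cite{dG06} and for linear functions on the Milnor fibres of linear free divisors \cite{GMS}. Both constructions rest on an explicit calculation of the Gauss--Manin system. In this article we give a general construction.

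Let $D=\{h=0\}\subset(\cc^n,0)$ be a free divisor, that is, a reduced hypersurface whose module $\Theta(-\log D)$ of tangent vector fields is free \cite{KS80}. Plane curves, reflection arrangements and discriminants of complete intersections are examples. A germ $f\colon(\cc^n,0)\to(\cc,0)$ has an \emph{isolated critical point on $D$} if
\[
 Q_f=\oo_{\cc^n,0}/\Theta(-\log D)(f)
\]
has finite dimension $\mu>0$ \cite{BR}. The unfolding $F$ of $f$ that is miniversal for coordinate changes preserving $D$ then has a smooth base $M$ of dimension $\mu$. The tangent sheaf of $M$ carries a multiplication $\star$ with a unit $e$, and the class of $F$ defines a vector field $E$.

A \emph{Frobenius metric} is a flat, non-degenerate, symmetric holomorphic pairing with $\langle u\star v,w\rangle=\langle u,v\star w\rangle$, for which $e$ is flat and $\star$ is given by the third derivatives of a potential. The field $E$ is \emph{conformal} if $\Lie_E\langle\,,\rangle$ is a constant multiple of $\langle\,,\rangle$. Our main result is the following.

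\begin{thm}\label{main}
Let $f$ have an isolated critical point on a free divisor $D=\{h=0\}$.
\begin{enumerate}
\item[(i)] The base $M$ has a Frobenius metric, and $\Lie_E(\star)=\star$.
\item[(ii)] The metric can be chosen so that $E$ is conformal if the log canonical threshold of $D$ is greater than $1/2$, or if $f$ and $h$ are weighted homogeneous for the same weights, with $f$ of non-zero degree.
\item[(iii)] For $h=x(u^3+x^{183})$ and $f=u^3+x^5+x^2y^2+y^5$ on $(\cc^3,0)$, there is no Frobenius metric on $M$ for which $E$ is conformal.
\end{enumerate}
\end{thm}

The condition on the threshold says that $|h|^{-1}$ is locally integrable, and it imposes nothing on $f$. It holds for $D=\emptyset$, where (ii) is the theorem of K.~Saito and M.~Saito. It holds for Coxeter discriminants, where one can also apply the classical theory to an invariant function. It holds as well for all simple plane curves and for the discriminant of binary cubics. For an example of the second condition, take the reflection arrangement of a Weyl group and an invariant non-degenerate quadratic form. Then $Q_f$ is the cohomology ring of the flag variety. The divisor in (iii) has threshold $31/92$, and we do not know whether $1/2$ is the best bound.

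The proof of (i) works in families, and so it applies to the setting of \cite{dG05}. Let $f$ have an isolated singularity on $X$, a singular germ which is a space curve or an isolated complete intersection singularity of positive dimension. Let $(F_0,\pi)\colon\gx\to\cc\times B$ be the miniversal deformation of $f$. The multiplication of \cite{dG05} on the liftable vector fields of $B$ is that of the free $\oo_B$-algebra $\oo_\gx/\Theta_{\gx/B}(F_0)$. Choose a basis $\varphi_1,\dots,\varphi_\mu$ of this algebra and put $F=F_0+\sum t_a\varphi_a$. This defines a multiplication on the fibres of $B\times\cc^\mu\to B$, which along $t=0$ is that of \cite{dG05}.

\begin{thm}\label{icis}
There is a holomorphic family of Frobenius metrics on the fibres of $B\times\cc^\mu\to B$, near the origin and including the fibres over the discriminant, if and only if either $X$ is a complete intersection curve, or $X$ is a hypersurface and $f\notin\mx_X^2$.
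\end{thm}

Here flatness is meant along the fibres, and we make no claim about conformality.

The article is organised as follows. We first describe a setting that contains both theorems. In it we construct a Brieskorn lattice with a higher residue pairing, and then convergent flat coordinates. This proves (i) and Theorem~\ref{icis}. Next we prove (ii) by identifying the lattice with that of a Hodge module. Finally we show that a conformal metric forces a solution of the Birkhoff problem for our lattice, and that in (iii) there is none.

The lattice is built on the two-valued form $dx/\sqrt h$. Before the general construction, we work out an example that explains the square root.

\subsubsection*{Functions on the cusp}

Let $h=y^2-x^3$ and $f=y$. The fields $2x\partial_x+3y\partial_y$ and $2y\partial_x+3x^2\partial_y$ form a basis of $\Theta(-\log D)$, and $F=y+t_1+t_2x$. Consider the formal integrals $[g]=\int g\,e^{F/z}h^\beta\,dx\,dy$, with $\beta$ as yet unspecified. Integration by parts along the two fields gives
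\[
 [3y+2t_2x+(5+6\beta)z]=0,\qquad [3x^2+2t_2y]=0 .
\]
Put $k=(5+6\beta)/9$, $v_1=[1]$ and $v_2=[x-kt_2^2]$. Then $z\partial_{t_1}$ acts as the identity, and
\[
 z\partial_{t_2}v_1=v_2+kt_2^2v_1,\qquad
 z\partial_{t_2}v_2=(\tfrac49-k)t_2^2\,(v_2+kt_2^2v_1).
\]
The coefficients do not involve $z$. The first equation yields the coordinates $\tau_1=t_1+kt_2^3/3$ and $\tau_2=t_2$, in which
\[
 \partial_{\tau_2}\star\partial_{\tau_2}
 =(\tfrac49-2k)\tau_2^2\,\partial_{\tau_2}+k(\tfrac49-k)\tau_2^4\,\partial_{\tau_1}.
\]
A constant invariant metric exists exactly when $k=2/9$, that is, when $\beta=-1/2$. The potential is then $\frac12\tau_1^2\tau_2+\frac{2}{8505}\tau_2^7$, that of the Coxeter group $G_2$.

\section{Unfoldings along free modules of vector fields}\label{sec:setting}

We work with germs at the origin and shrink representatives when needed. Let $\pi\colon\gx\to S$ be a flat map with smooth base and reduced Gorenstein fibres of dimension $n\ge1$, and let $X=\pi^{-1}(0)$. Let $L\subset\Theta_{\gx/S}$ be a submodule which is closed under the bracket and free with basis $\theta_1,\dots,\theta_n$. Let $f$ be a meromorphic function on $\gx$ such that the $\theta_if$ are holomorphic and
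\[
 Q_f=\oo_X/(\theta_1f,\dots,\theta_nf)
\]
has finite dimension $\mu>0$. Poles of $f$ will occur only in Section~\ref{sec:icis}.

\begin{exmp}
In Theorem~\ref{main}, $S$ is a point and $L=\Theta(-\log D)$. For a family of Gorenstein curves one can take for $L$ the dual of the relative dualising module. If $h$ is a weighted homogeneous equation of a free divisor, one can take $\pi=h$ and for $L$ the fields annihilating $h$, as in \cite{GMS}.
\end{exmp}

Choose $\varphi_1,\dots,\varphi_\mu\in\oo_\gx$ giving a basis of $Q_f$, and put
\[
 \gy=\gx\times\cc^\mu,\qquad M=S\times\cc^\mu,\qquad F=f+\textstyle\sum t_a\varphi_a,\qquad w_i=\theta_iF .
\]
The map $(w,\pi,t)\colon\gy\to\cc^n\times M$ is finite, and it is flat because $\gy$ is Cohen--Macaulay. Hence $\oo_\gy$ is free over $\oo_{\cc^n\times M}$ with basis $\varphi_a$. We will use this to treat functions on $\gy$ as vector-valued functions on $\cc^n\times M$. Each $\theta_i$ then becomes a first order differential operator in $w$ with holomorphic matrix coefficients. In particular
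\[
 \Theta_{M/S}\longrightarrow Q_F:=\oo_\gy/(w_1,\dots,w_n),\qquad u\longmapsto uF,
\]
is an isomorphism. It defines $\star$ and $e$, and also $E$ when $f$ is holomorphic. In Theorem~\ref{main}, the uniqueness of miniversal unfoldings shows that $(M,\star,E)$ does not depend on the $\varphi_a$ up to isomorphism.

For a meromorphic relative $n$-form $\alpha$ on $\gy$, write its trace on $\cc^n\times M$ as $\Tr(\alpha)\,dw_1\cdots dw_n$. Duality for finite maps says that $(g,\alpha)\mapsto\Tr(g\alpha)$ identifies $\omega_{\gy/M}$ with the $\oo_{\cc^n\times M}$-dual of $\oo_\gy$. If a vector field $\theta$ on $\gy$ projects to $\bar\theta$ on $M$, then
\begin{equation}\label{trace}
 \Tr(\Lie_\theta\alpha)=\bar\theta\Tr(\alpha)+\textstyle\sum_j\partial_{w_j}\Tr(\theta(w_j)\alpha),
\end{equation}
as one checks where the map is unramified. It follows that $\Lie_\theta$ preserves $\omega_{\gy/M}$.

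Let $\Omega^p=\bigwedge^pL^*\otimes\oo_\gy$. These are modules of meromorphic relative forms, and they form a complex under $d$. Choose generators $\nu$ of $\bigwedge^nL^*$ and $h\nu$ of $\omega_{\gx/S}$. The Lie derivatives along $L$ preserve both modules, so
\[
 \kappa=dh/h
\]
is a closed element of $\Omega^1$. For a free divisor we take $\nu=dx/h$, which is possible by Saito's criterion, and the two uses of $h$ agree.

Let $U\subset\gy$ be the preimage of a small polydisc. For $I\subset\{1,\dots,n\}$ let $U_I$ be the subset where $w_i\ne0$ for all $i\in I$, and write $U_*$ when $I=\{1,\dots,n\}$. For $a\in\Omega^n(U_*)$ put
\[
 \Res a=(2\pi i)^{-n}\oint_{|w_j|=\varepsilon}\Tr(ha)\,dw_1\cdots dw_n\in\oo_M .
\]

\begin{lem}\label{res}
The map $\Res$ commutes with $\partial_{t_a}$. It vanishes on $(d+\kappa)\Omega^{n-1}(U_*)$, and on $\Omega^n(U_I)$ for $|I|<n$. The pairing $\Res(gg'\nu/w_1\cdots w_n)$ on $Q_F$ is symmetric and perfect.
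\end{lem}
\begin{proof}
We have $h(d+\kappa)(g\,\iota_\theta\nu)=\Lie_\theta(gh\nu)$. The first two assertions therefore follow from (\ref{trace}). The third is Cauchy's theorem. The pairing equals $\Tr(gg'h\nu)|_{w=0}$, which is perfect by duality.
\end{proof}

\section{Brieskorn lattices and higher residues}

Formal series in $z$ would give only formal Frobenius manifolds, so we keep track of growth. A series $\sum a_kz^k$ whose coefficients are holomorphic on an open set is \emph{Gevrey} if on each compact subset $|a_k|\le c^{k+1}k!$ for some $c$. We denote Gevrey series by double braces and put $R=\oo_M\{\{z\}\}$. These series are stable under products, differentiation, and division by $z$ when the constant term vanishes.

\begin{lem}\label{gev}
Let $\|\ \|_r$, $0\le r\le1$, be the supremum norms on an increasing family of domains. Let $Q$ be a linear operator with $\|Qg\|_{r'}\le c\|g\|_r/(r-r')$ for $r'<r$. Then $(1+zQ)^{-1}$ takes series with Gevrey bounds for $\|\ \|_1$ to series with Gevrey bounds for $\|\ \|_0$.
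\end{lem}
\begin{proof}
Dividing $[0,1]$ into $k$ equal parts gives $\|Q^kg\|_0\le(ck)^k\|g\|_1\le(3c)^kk!\,\|g\|_1$. Now use $j!\,k!\le(j+k)!$.
\end{proof}

By Cauchy's inequalities the lemma applies to first order differential operators. We define the \emph{Brieskorn lattice} by
\[
 \delta=z(d+\tfrac12\kappa)+dF,\qquad H=\Omega^n\{\{z\}\}/\delta\,\Omega^{n-1}\{\{z\}\},
\]
where $1$-forms act by exterior product. The operators $z\nabla_u=zu+uF$, for $u\in\Theta_{M/S}$, commute with $\delta$ and define a flat connection on $H$ with a pole along $z=0$. When $f$ is holomorphic, the operator $\ga=z^2\partial_z-F$ satisfies
\begin{equation}\label{comm}
 \ga\delta=\delta(\ga+z),\qquad [\ga,z\nabla_u]=z^2\nabla_u,
\end{equation}
so it also acts on $H$.

\begin{prop}\label{free}
The $R$-module $H$ is free with basis $\varphi_a\nu$. In particular $H/zH=Q_F\,\nu$.
\end{prop}
\begin{proof}
Write $g=g|_{w=0}+\sum w_iT_ig$, where
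\[
 T_ig=\bigl(g|_{w_1=\dots=w_{i-1}=0}-g|_{w_1=\dots=w_i=0}\bigr)/w_i .
\]
The $T_i$ are uniformly bounded on polydiscs whose radii stay away from zero. We have $\delta(g\,\iota_{\theta_i}\nu)=(w_ig+zP_ig)\nu$ with $P_i$ of first order. So Lemma~\ref{gev} applies to $Q=\sum P_iT_i$. Given a Gevrey series $a$, the series $g=(1+zQ)^{-1}a$ is Gevrey and
\[
 a=g|_{w=0}+\textstyle\sum_i(w_i+zP_i)T_ig .
\]
Hence the $\varphi_a\nu$ generate $H$.

Suppose that $\sum c_a\varphi_a\nu=\delta b$. Modulo $z$ we get $c_a\equiv0$ and $dF\wedge b\equiv0$. As $w$ is a regular sequence, $b-\delta b'$ is divisible by $z$ for some $b'\in\Omega^{n-2}$. Dividing by $z$ and repeating gives $c_a=0$.
\end{proof}

The same proof applies to formal series. A bar will denote the substitution $z\mapsto-z$.

\begin{prop}\label{pairing}
There is a perfect pairing $K\colon H\times H\to R$, linear in the first argument, with $K(a,b)=\overline{K(b,a)}$ and
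\begin{align}
 K(z\nabla_ua,b)-K(a,z\nabla_ub)&=z\,uK(a,b),\label{Kt}\\
 K(\ga a,b)-K(a,\ga b)&=(z^2\partial_z+nz)K(a,b).\label{Kz}
\end{align}
In the last identity $f$ is assumed holomorphic.
\end{prop}
\begin{proof}
For $i\in I$, the operator $\delta\iota_{\theta_i}+\iota_{\theta_i}\delta$ is $w_i$ plus $z$ times a first order operator. By Lemma~\ref{gev} it is invertible on $\Omega^\bullet(U_I)\{\{z\}\}$. This complex is therefore acyclic for $I\neq\emptyset$.

Let $\check\partial$ be the \v{C}ech differential of the sets $U_{\{1\}},\dots,U_{\{n\}}$. Given $a\in\Omega^n(U)\{\{z\}\}$, we can choose successively alternating $p$-cochains $a^p$ of Gevrey $(n-1-p)$-forms with
\[
 \delta a^0=a,\qquad \delta a^p=\check\partial a^{p-1}\quad(0<p<n).
\]
The last one is a Gevrey series $\Phi(a)=a^{n-1}$ of functions on $U_*$. Put
\[
 K'(a,b)=\Res\bigl(\Phi(a)\,\bar b\bigr).
\]

If $a=0$, acyclicity gives successively $a^0=\delta c^0$ and $a^p=\check\partial c^{p-1}+\delta c^p$, where $c^{n-1}=0$ for reasons of degree. So $\Phi(a)$ is always unique up to a \v{C}ech coboundary, and $K'$ is well defined by Lemma~\ref{res}. If $a=\delta c$ on $U$, we may take $a^0=c$ and the other $a^p$ zero, and then $K'(a,b)=0$. If $b=\delta c$, then
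\[
 \Phi(a)\,\bar b=\delta\Phi(a)\wedge\bar c-z(d+\kappa)\bigl(\Phi(a)\,\bar c\bigr).
\]
This is the point at which the factor $\frac12$ is used. The form $\delta\Phi(a)$ is a sum of forms defined on sets $U_I$ with $|I|<n$, so again $K'(a,b)=0$. Thus $K'$ is a sesquilinear pairing on $H$.

We may take $\Phi(z\nabla_ua)=z\nabla_u\Phi(a)$ and, by (\ref{comm}), $\Phi(\ga a)=(\ga+nz)\Phi(a)$. The Leibniz rule then gives (\ref{Kt}) and (\ref{Kz}) for $K'$. Modulo $z$ the equations for the $a^p$ are solved by $\pm\iota_{\theta_{i_0}}\cdots\iota_{\theta_{i_p}}a/w_{i_0}\cdots w_{i_p}$. So $K'$ reduces, up to sign, to the pairing of Lemma~\ref{res}. Finally, $\overline{K'(b,a)}$ satisfies the same identities and has the same reduction. We take for $K$ the average of the two.
\end{proof}

\begin{rem}
The \v{C}ech construction goes back to K.~Saito's higher residues \cite{KS83b}. The form $\kappa$ represents the modular class of Evens, Lu and Weinstein \cite{ELW}. For free divisors the underlying duality is that of Calder\'on-Moreno and Narv\'aez-Macarro \cite{CN}. For logarithmic mirrors of toric manifolds, see \cite{CMW}.
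\end{rem}

\section{Flat coordinates and the Euler field}

Let $Y=\sum Y_{jk}z^k$ be a matrix series, where $Y_{jk}$ is holomorphic on a fixed polydisc in $M$ and homogeneous of degree $j$ in $t$. Its \emph{majorant} is
\[
 [Y]=\textstyle\sum\|Y_{jk}\|\,\lambda^j\sigma^k/k! .
\]
The series $Y$ has entries in $R$ if and only if $[Y]$ converges near $\lambda=\sigma=0$ for a small polydisc. Writing $\ll$ for comparison of coefficients, we have $[YY']\ll[Y][Y']$. If $z$ divides $Y$, then $[Y/z]=\partial_\sigma[Y]$.

Let $H_0$ be the restriction of $H$ to $t=0$. Given a basis of $H_0$, let $K_0$ be the sesquilinear form whose Gram matrix is the constant term in $z$ of that of $K$. Then $K(a,b)=K_0((1+Z)a,b)$, where $Z$ is divisible by $z$ and self-adjoint for $K_0$. The automorphism
\begin{equation}\label{sqrt}
 Y=(1+Z)^{-1/2}
\end{equation}
is Gevrey, as its majorant shows, and $K(Ya,Yb)=K_0(a,b)$. So $H_0$ has a basis whose Gram matrix does not involve $z$.

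\begin{prop}\label{extend}
Every such basis of $H_0$ extends to a basis $v=(v_1,\dots,v_\mu)$ of $H$ such that $z\nabla v=vC$ with $C$ independent of $z$. The Gram matrix $\Gamma$ of $v$ is independent of $z$ and $t$.
\end{prop}
\begin{proof}
Take any extension $b$ and write $z\nabla b=bA$, where $A$ is a matrix of relative $1$-forms. Let $\rho=\sum t_a\partial_{t_a}$. We look for $P$ with $P|_{t=0}=1$ such that the matrix $A'=P^{-1}(z\,dP+AP)$ of the basis $v=bP$ has $A'(\rho)$ independent of $z$. This means that
\[
 \rho P=z^{-1}\Bigl(P\cdot\bigl(P^{-1}A(\rho)P\bigr)\big|_{z=0}-A(\rho)P\Bigr).
\]
The bracket is divisible by $z$, and $A(\rho)$ vanishes at $t=0$. So the equation determines recursively the homogeneous parts of $P$ in $t$. Put $p=[P]$ and $[A(\rho)]=\lambda a$. Since $[P^{-1}]\ll1/(2-p)$,
\[
 \partial_\lambda p\ll\partial_\sigma\Bigl(\frac{ap^2}{2-p}+ap\Bigr),\qquad p|_{\lambda=0}=1 .
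\]
The right hand side is a series with non-negative coefficients in $\lambda$, $\sigma$, $p-1$ and $\partial_\sigma p$. Hence $p$ is dominated by the solution of the corresponding equation, which converges by the Cauchy--Kovalevskaya theorem. Thus $P$ has entries in $R$.

Write $A'=C+zA''$ with $C$ independent of $z$, so that $A''(\rho)=0$. Flatness reads $z\,dA'+A'\wedge A'=0$. It gives $C\wedge C=0$ and, after contraction with $\rho$,
\[
 \iota_\rho dC+z\Lie_\rho A''+[C(\rho),A'']=0 .
\]
Suppose that $A''\ne0$, and let $A''_j$ be its part of lowest degree $j\ge1$, where $t_a$ and $dt_a$ have degree one. Then $zjA''_j=-(\iota_\rho dC)_j$ is independent of $z$, which is absurd. So $A'=C$.

By (\ref{Kt}), $\rho\Gamma=z^{-1}(C(\rho)^T\Gamma-\Gamma C(\rho))$. By induction, the parts of $\Gamma$ of positive degree in $t$ involve only negative powers of $z$. They therefore vanish.
\end{proof}

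Suppose for the next definition that $S$ is a point and that $f$ is holomorphic. A basis $v$ of $H_0$ is \emph{good} if its Gram matrix is constant and $\ga v=v(A_0+z\cV)$, with $A_0$ and $\cV$ constant and $\cV$ diagonalisable.

\begin{thm}\label{general}
In the setting of Section~\ref{sec:setting}, the fibres of $M\to S$ carry a holomorphic family of Frobenius metrics. If $f$ is holomorphic, then $\Lie_E(\star)=\star$. If $H_0$ has a good basis, the metric can be chosen so that $E$ is conformal.
\end{thm}
\begin{proof}
Take $v$ as in Proposition~\ref{extend}. Then $C(u)$ is the matrix of multiplication by $uF$ on $H/zH$. Moreover $dC=0$, $\Gamma$ is symmetric, and $C^T\Gamma=\Gamma C$. Choose $\zeta\in\cc^\mu$ such that $v\zeta$ generates $Q_f\,\nu$ over $Q_f$. Then $u\mapsto C(u)\zeta$ is an isomorphism $\Theta_{M/S}\to\oo_M^\mu$. As $C\zeta$ is closed, it equals $d\tau$ for a system $\tau$ of coordinates on the fibres. In these coordinates $e$ is the constant vector $\zeta$, and $u\star$ has matrix $C(u)$. So $\Gamma$ is a flat invariant metric with flat unit, and $dC=0$ gives a potential.

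If $f$ is holomorphic, write $\ga v=vB$ with $B=-C(E)+z\cV+O(z^2)$. By (\ref{comm}),
\begin{equation}\label{dB}
 z\,dB=[B,C]-zC .
\end{equation}
Let $\mathrm D$ denote differentiation in the coordinates $\tau$. The coefficient of $z$ in (\ref{dB}) gives
\[
 \mathrm D_u(E\star)=u\star{}-[\cV,u\star],\qquad\text{and hence}\qquad \mathrm D_uE=u-\cV u+u\star\cV\zeta .
\]
Since $\mathrm D(\star)$ is symmetric, $\Lie_E(\star)(u,\cdot)=\mathrm D_u(E\star)+[u\star,\mathrm DE]=u\star$.

Now start from a good basis. Contracting (\ref{dB}) with $\rho$ shows by induction that the parts of $B$ of positive degree in $t$ do not involve $z$. So $\cV$ is constant, and (\ref{Kz}) gives $\cV^T\Gamma+\Gamma\cV=n\Gamma$. The eigenvectors of $\cV$ span $\cc^\mu$ and $Q_f$ is local, so we can choose $\zeta$ with $\cV\zeta=\gamma\zeta$. Then $\mathrm DE=1+\gamma-\cV$ and $\Lie_E\Gamma=(2+2\gamma-n)\Gamma$.
\end{proof}

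This proves Theorem~\ref{main}(i). It also gives the weighted homogeneous case of (ii). Let $\chi\in\Theta(-\log D)$ be the weight field, scaled so that $\chi f=f$. For a monomial $\varphi$ we have $\delta(\varphi\,\iota_\chi\nu)=(f+z\alpha)\varphi\nu$ at $t=0$, where $\alpha$ is the weight of $\varphi\,dx/\sqrt h$. So a monomial basis of $H_0$ consists of eigenvectors of $z^{-1}\ga$. By (\ref{Kz}), the entries of its Gram matrix are multiples of $z^{\alpha+\alpha'-n}$. Hence $K_0$ also satisfies (\ref{Kz}), and the automorphism (\ref{sqrt}) commutes with $\ga$. It turns the monomial basis into a good one.

\begin{rem}
The passage from $v$ to a metric is K.~Saito's \cite{KS83}; see also \cite{Her}. For good bases, Proposition~\ref{extend} is a form of Malgrange's deformation theorem \cite{Mal}. A formal recursion for primitive forms on smooth germs is given in \cite{LLS}.
\end{rem}

\section{Functions on isolated singularities}\label{sec:icis}

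We use two facts from \cite[\S4]{dG05}. For a complete intersection, $\Theta_{\gx/B}(F)$ is generated by the maximal minors of the Jacobian matrix of $F$ and the equations of $\gx$. For a space curve, the algebra at the origin is $\oo_X/\omega_X^*(df)$. In both cases we write $M_f$ for the algebra at the origin.

\begin{proof}[Proof of Theorem~\ref{icis}]
For a complete intersection curve, $\Theta_{\gx/B}$ is free of rank one and Theorem~\ref{general} applies directly.

Let $\gx=\{g=0\}\subset\cc^{n+1}\times B$ be a family of hypersurfaces, and let $f\notin\mx_X^2$. Extend $F$ to the ambient space and choose coordinates $x_0,\dots,x_n$ such that $\partial_0F$ is a unit. Introduce a variable $q$, and on $\cc^{n+2}\times B\to B$ take
\[
 L=\langle q\partial_0,\dots,q\partial_n,\ q^2\partial_q\rangle
\]
and the function $F+g/q$. The module $L$ is closed under the bracket. The derivatives of the function are $q\,\partial_iF+\partial_ig$ and $-g$, and they vanish at the origin because $X$ is singular. Eliminating $q$ leaves the ideal generated by $g$ and the $\partial_0F\,\partial_ig-\partial_iF\,\partial_0g$. This is the ideal of $g$ and all the $2\times2$ minors. The multiplication is therefore the required one, and Theorem~\ref{general} applies again.

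Conversely, a Frobenius metric makes $M_f$ Gorenstein. Consider a $k\times l$ matrix with entries in the maximal ideal of a Gorenstein local ring, whose maximal minors have grade $l-k+1$. The Eagon--Northcott complex \cite{EN} is then a minimal resolution of the quotient by these minors, which thus has type $\binom{l-1}{k-1}$.

Let $X\subset\cc^{n+k}$ be a minimally embedded complete intersection, so that $k\ge1$. If $f\in\mx_X^2$, then $M_f$ is defined in $\oo_X$ by a $(k+1)\times(n+k)$ matrix of this kind. Its type is $1$ only for $n=1$. Otherwise $f$ is a coordinate and the matrix reduces to size $k\times(n+k-1)$. The type is then $1$ only for $n=1$ or $k=1$.

Finally let $X$ be a space curve with $m\ge3$ minimal equations. Over $\oo_{\cc^3}$ the module $\omega_X$ has a minimal presentation of size $(m-1)\times m$. By duality, every linear form on $\omega_X/\mx\omega_X$ is the residue pairing with an element of $\oo_X:\mx$. Such elements are integral over $\oo_X$, since $X$ is singular, so they pair to zero with $df$. Hence $df\in\mx\omega_X$, and $\omega_X/\oo_Xdf$ is presented by an $(m-1)\times(m+1)$ matrix with entries in the maximal ideal. This module has finite length, so its annihilator is the ideal of maximal minors \cite{BE}. In $\oo_X$ the annihilator is $\omega_X^*(df)$. Thus $M_f$ has type $\binom m2>1$.
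\end{proof}

\section{Functions on free divisors with large threshold}

From now on we are in the setting of Theorem~\ref{main}. Let $\hat H=H_0\otimes\cc[[z]]$, and let $\cG=\hat H[z^{-1}]$ with the connection $z^{-1}\ga$.

A regular connection over $\cc((z))$ is the completed direct sum of the generalised eigenspaces of this operator. We denote them by $\cG^\alpha$ and call $\alpha$ the \emph{exponent}. We write $N$ for the nilpotent part of the operator and $V^\alpha$ for the part with exponents $\ge\alpha$. If $\cG$ is regular, $a\in\cG^\alpha$ and $b\in\cG^\beta$, then (\ref{Kz}) shows that a power of $z\partial_z+n-\alpha-\beta$ kills $K(a,b)$. Hence
\begin{equation}\label{orth}
 K(a,b)\in\cc\,z^{\alpha+\beta-n},\qquad K(Na,b)+K(a,Nb)=0 .
\end{equation}

Let $\cR$ be the Rees ring of the differential operators on $\cc^n$. It is generated over $\oo$ by $z$ and the $p_i=z\partial_i$, all of degree one. We turn right modules into left modules by the anti-involution that fixes $\oo$ and the $p_i$ and sends $z$ to $-z$. For a closed logarithmic $1$-form $c$ put
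\[
 \cP_c=\cR\big/\textstyle\sum_i\cR\,z(\theta_i+c(\theta_i)).
\]
This is $H^0$ of the Spencer complex $\Sp_c=\cR\otimes\bigwedge^{-\bullet}L$, whose dual is $(\Omega^\bullet\otimes\cR,z(d+c))$. We have $h(d+\kappa)a=d(ha)$. So the operators $d+c$ and $d+\kappa-c$ are, up to sign, formally adjoint for the pairing $h\,a\wedge b$. As in \cite{CN}, this gives
\begin{equation}\label{dual}
 \Hom_\cR(\Sp_c,\cR)[n]\simeq\Sp_{\kappa-c}.
\end{equation}

Let $\cI\subset\oo(*D)h^{-1/2}$ be the minimal extension of the connection generated by $h^{-1/2}$ off $D$. It underlies a polarisable pure Hodge module \cite{MS90}. We index its Hodge filtration $F_\bullet$ so that it begins with $F_0$, and put $\cN=\bigoplus F_k\cI\,z^k$. Let $\cB=\cI[\partial_s]$ be the direct image of $\cI$ by the graph $s=f(x)$, with $F_k\cB=\bigoplus_jF_{k-j}\cI\,\partial_s^j$. Let $V^\bullet$ be its Kashiwara--Malgrange filtration, indexed so that $\partial_ss-\alpha$ is nilpotent on $\Gr_V^\alpha\cB$. We need the following results.
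\begin{enumerate}
\item[(H1)] $F_0\cI$ consists of the locally square integrable sections. Indeed it is the anti-invariant part of the direct image of the canonical sheaf of a resolution of the double cover defined by $\sqrt h$ \cite{MS91}.
\item[(H2)] There is an isomorphism $R\Hom_\cR(\cN,\cR)[n]\simeq\cN$, if gradings are ignored \cite[5.1.13, 5.2.10]{MS88}.
\item[(H3)] The map $\partial_s\colon F_k\Gr_V^\alpha\cB\to F_{k+1}\Gr_V^{\alpha-1}\cB$ is bijective for $\alpha<1$. The module of vanishing cycles $\bigoplus_{0\le\alpha<1}\Gr_V^\alpha\cB$, with suitably shifted filtrations, underlies a mixed Hodge module. The operator $N=\partial_ss-\alpha$ on it is a morphism of type $(-1,-1)$ \cite[3.2.1, 5.1.6]{MS88}.
\item[(H4)] Suppose that the graph of $df$ meets the characteristic variety of $\cI$ only over $0$. Then the vanishing cycles are supported at $0$, and their dimension is the intersection number of the graph with the characteristic cycle \cite{Gin}.
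\end{enumerate}

For the rest of this section $|h|^{-1}$ is locally integrable.

\begin{lem}\label{order}
There is an isomorphism $\cP_{\kappa/2}\to\cN$ sending the generator to $h^{-1/2}$.
\end{lem}
\begin{proof}
By (H1) we have $h^{-1/2}\in F_0\cI$. This defines a map $\Sp_{\kappa/2}\to\cN$, which is a quasi-isomorphism off $D$. By (\ref{dual}) and (H2), its dual is a morphism $\cN\to\Sp_{\kappa/2}$ in the derived category. The composite is an endomorphism of $\cN$ which is invertible off $D$. There it is multiplication by a unit of $\cc[z]$, that is, by a non-zero constant. Since $\cN$ has no $\oo$-torsion, the same holds everywhere.

Hence $\cP_{\kappa/2}\to\cN$ has a section, and the degree zero component of this section is again a section. The map $\cP_{\kappa/2}\to\cN$ is injective in degree zero, so this component sends $h^{-1/2}$ to the generator. It is therefore surjective.
\end{proof}

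\begin{prop}\label{hodge}
The connection $\cG$ is regular. Moreover $\Gr_V\hat H\subset\bigoplus\cG^\alpha$ has the form $\bigoplus_{k\ge0}z^kW_0$, where $W_0$ is a graded subspace with $zNW_0\subset W_0$.
\end{prop}
\begin{proof}
By Lemma~\ref{order}, $\Gr^F\cI$ is the structure sheaf of the subspace of $T^*\cc^n$ defined by the $n$ symbols of the $\theta_i$. It meets the graph of $df$ in the complete intersection with ring $Q_f$. By (H3) and (H4), the vanishing cycles are the direct image from the origin of a mixed Hodge structure $\bigoplus_{0\le\alpha<1}\Phi_\alpha$ of dimension $\mu$.

Put $z=-\partial_s^{-1}$. In $\cI[z,z^{-1}]$ we then have $\cN=\bigcup_kz^kF_k\cB$. The operator $z\partial_i$ of $\cB$ becomes $z\partial_i+\partial_if$ on $\cN$, and $\partial_ss$ becomes $z^{-1}\ga$. Define
\[
 V^\alpha\cN=\textstyle\bigcup_kz^k\,F_kV^{\alpha-k}\cB ,
\]
an increasing union. The operators $z$, $\ga$ and $z\partial_i+\partial_if$ raise this filtration by one. By (H3), $\Gr_V^\alpha\cN=F_k\Gr_V^{\alpha-k}\cB$ with $k=\lfloor\alpha\rfloor$. This vanishes for $\alpha<0$, so $V^0\cN=\cN$.

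Consider the stalk at $0$ of the complex $(\Omega^\bullet_{\cc^n}\otimes\cN,zd+df)$, filtered by $V^{\alpha-n+p}$ in degree $p$. For $0\le\alpha<1$, its graded piece of index $\alpha+k$ is a step of the filtered de Rham complex of $\Gr_V^\alpha\cB$. That module comes from a point. So the piece has cohomology only in degree $n$, where it is a step $F_k\Phi_\alpha$ of the Hodge filtration. By induction, the quotients of the complex by its filtration also have cohomology only in degree $n$. Hence the top cohomology $H'$ of the complex satisfies
\[
 \Gr_V^{\alpha+k}H'=F_k\Phi_\alpha,
\]
and $z$ acts by the inclusions $F_k\subset F_{k+1}$. The $V$-adic completion of $H'$ is thus free of rank $\mu$ over $\cc[[z]]$. It is regular, because $\ga$ raises $V$ by one.

On the other hand, Lemma~\ref{order} and integration by parts give $H'=\Omega^n[z]/\delta\,\Omega^{n-1}[z]$, taken at $t=0$. So the $z$-adic completion of $H'$ is $\hat H$. As $z^kH'\subset V^kH'$, the module $\hat H$ maps to the $V$-adic completion, and by Nakayama's lemma the map is onto. Both modules are free of rank $\mu$, so they are equal. Therefore $\cG^\alpha=\Phi_\alpha$ for $0\le\alpha<1$, and $\Gr_V\hat H=\bigoplus z^kF_k\Phi_\alpha$.

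Deligne's splitting of a mixed Hodge structure is functorial. It gives subspaces $\Phi_{\alpha,j}$ with $F_k\Phi_\alpha=\bigoplus_{j\le k}\Phi_{\alpha,j}$ and $N\Phi_{\alpha,j}\subset\Phi_{\alpha,j+1}$. Take $W_0=\bigoplus z^j\Phi_{\alpha,j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Theorem~\ref{general} it remains to find a good basis. Lift a homogeneous basis of $W_0$ to a basis of $\hat H$. By (\ref{orth}), the entries of the two Gram matrices differ by terms of higher order. So $K(W_0,W_0)\subset\cc[z]$. The determinant of $K$ on $W_0$ is non-zero, because $W_0$ spans $\cG$. It is then the leading term of a unit, and hence a constant.

Apply (\ref{sqrt}) to this basis of $W_0$. The operator $zN$ is self-adjoint for $K$ by (\ref{orth}). It is also self-adjoint for $K_0$, because it preserves $W_0$. So $Z$ commutes with $zN$, and by (\ref{orth}) it preserves exponents. Replacing $W_0$ by $YW_0$, we may assume that $K(W_0,W_0)\subset\cc$.

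Since $\Gr_V\hat H=W_0[z]$, we have $\cG=\hat H\oplus z^{-1}W_0[z^{-1}]$. The space $W=\hat H\cap W_0[z^{-1}]$ therefore maps isomorphically to $\hat H/z\hat H$ and to $W_0$. We have
\[
 K(W,W)\subset\cc[[z]]\cap\cc[z^{-1}]=\cc .
\]
The operator $z^{-1}\ga$ acts on $\cG^\alpha$ as $\alpha+N$, so it preserves $W_0[z^{-1}]$. Hence $\ga W\subset W\oplus zW$. The coefficient of $z$ is the operator induced on $W_0[z^{-1}]/z^{-1}W_0[z^{-1}]$. It is diagonalisable, since $N$ acts there as zero. Thus a basis of $W$ is a formal good basis.

It remains to see that this basis is Gevrey. Its matrix with respect to a basis of $H_0$ is a formal horizontal section of a connection, defined over $\cc\{\{z\}\}[z^{-1}]$, on a space of homomorphisms. The completion of this connection is regular. As $\cc\{\{z\}\}$ is a discrete valuation ring with completion $\cc[[z]]$, there is a Gevrey basis in which the equation reads $z\partial_zP=\sum_{j\ge0}A_jz^jP$, with a Gevrey series of coefficients. For large $k$ the coefficients of $P$ then satisfy $\|P_k\|\le\sum_{j\ge1}\|A_j\|\,\|P_{k-j}\|$. So $P$ is dominated by a Laurent polynomial times $(1-\sum_{j\ge1}\|A_j\|z^j)^{-1}$, which is Gevrey.
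\end{proof}

\begin{rem}
For $D=\emptyset$, the description of $\Gr_V\hat H$ goes back to Varchenko and to Scherk and Steenbrink \cite{SS}, and the use of Deligne's splitting is M.~Saito's \cite{MS89}. Twisted de Rham complexes of Hodge modules are studied in \cite{Sab}. Hodge and order filtrations along free divisors are compared, under other hypotheses, in \cite{CNS} and \cite{BD}.
\end{rem}

\section{An Euler field that is never conformal}

The failure of our construction would not by itself exclude conformal metrics of another origin. We first show that every conformal metric gives back our lattice.

\begin{prop}\label{unique}
Let $f\in\mx^3$. If $E$ is conformal for some Frobenius metric on $M$, then $\hat H$ has a basis $v$ with $\ga v=v(A_0+zA_1)$ for constant matrices $A_0$ and $A_1$.
\end{prop}
\begin{proof}
Let $\mathrm D$ be the Levi-Civita connection. On $H'=\Theta_M[[z]]$ we have the first structure connection \cite{Dub}
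\[
 z\nabla_u=z\mathrm D_u+u\star{},\qquad \ga=z^2\partial_z-E\star{}-z\,\mathrm DE .
\]
It is flat and satisfies $[\ga,z\nabla_u]=z^2\nabla_u$. The pairing $\langle a,\bar b\rangle$ is perfect and satisfies (\ref{Kt}).

Since $f\in\mx^3$, we may include the coordinates $x_i$ among the $\varphi_a$. Restrict $H$ or $H'$ to the subspace where $F=f+\sum\xi_ix_i$, and complete to a free $\cc[[\xi,z]]$-module $P$. We show that both choices give the same $P$, up to adding a constant multiple of $z$ to $\ga$. Setting $\xi=0$ then proves the proposition.

The operators $x_i=z\nabla_{\partial/\partial\xi_i}$ and $p_i=-\xi_i-(\partial_if)(x)$ are topologically nilpotent. They make $P$ a module over the completion $\hat\cR=\cc[[x,p,z]]$ of $\cR$. The quotient $P/zP$ is $\cc[[x,p]]$ modulo the symbols of the $\theta_i$, and these form a regular sequence. The operator $\ga+f(x)+\sum\xi_ix_i$ vanishes modulo $z$, so it equals $z\epsilon$ for an operator $\epsilon$ on $P$. A direct calculation gives
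\[
 [\epsilon,x_i]=0,\qquad[\epsilon,p_i]=p_i,\qquad[\epsilon,z]=z .
\]

Take the Jordan decomposition of $\epsilon$ on the quotients of $P$ by the powers of the maximal ideal of $\hat\cR$. The semisimple part has the same commutators, and $P$ has a generator which is an eigenvector of it. The annihilator of this generator is a graded left ideal. So it contains lifts $z(\theta_i+c_i)$ of the symbols, with $c_i\in\cc[[x]]$. They generate it, because $P$ has no $z$-torsion. The ideal has no element of degree zero, so taking commutators shows that the $c_i$ define a closed formal logarithmic form $c$. Thus $P$ is the formal version $\hat\cP_c$ of $\cP_c$.

The nilpotent part of $\epsilon$ is an endomorphism of degree zero. It multiplies the generator by a series $g\in\cc[[x]]$ with $g(0)=0$ and $\theta_ig=0$ for all $i$, so it vanishes. Hence $\epsilon$ is the grading operator of $\hat\cP_c$ plus a constant.

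It remains to find $c$. The completed complex $\Sp_c$ resolves $P$, so $\Ext^n(P,\hat\cR)\simeq\hat\cP_{\kappa-c}$ by (\ref{dual}). We can also compute this module from the Spencer resolution of $P$ as a connection over $\cc[[\xi,z]]$. It is then the dual connection with $z$ replaced by $-z$, which the pairing identifies with $P$. So $\hat\cP_c\simeq\hat\cP_{\kappa-c}$. The degree zero part of an isomorphism multiplies the generator by a unit $g\in\cc[[x]]$, and $2c=\kappa-dg/g$. After dividing the generator by $\sqrt g$ we have $c=\kappa/2$. This determines $P$, and determines $\ga$ up to a constant multiple of $z$.
\end{proof}

We turn to the example. Let $f_0=x^5+x^2y^2+y^5$. For $\beta\in\frac12\zz$, let $\cT_\beta$ be the top cohomology of the complex
\[
 \bigl(x^{\beta+1}\,\Omega^\bullet_{\cc^2}(\log x)((z)),\ zd+df_0\bigr)
\]
with formal coefficients. It has the connection $z\partial_z-f_0/z$. The ideal $(x\partial_xf_0,\partial_yf_0)$ has colength $15$, so $\cT_\beta$ has dimension $15$. The same ideal contains $\mx^{15}$. Integration by parts then shows that a form in $\mx^{16k}x^\beta dx\,dy$ is equivalent to one in $z^k\cc[[x,y,z]]x^\beta dx\,dy$. In particular, power series in $x^{183}/z$ converge in $\cT_\beta$.

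\begin{lem}\label{plane}
The connections $\cT_\beta$ with $\beta\in\zz$ or $\beta=-\frac12$ are regular.
\begin{enumerate}
\item[(a)] On $\cT_{-1/2}$, the operator $N$ vanishes for all exponents in $\frac13\zz$.
\item[(b)] For $\beta\in\zz$, the part of $\cT_\beta$ with exponents in $\frac12+\zz$ has dimension $2$, and $N\ne0$ on it. The kernel of $N$ on this part is cut out by a horizontal linear form $\ell\colon\cT_\beta\to z^{1/2}\cc((z))$. The order in $z$ of $\ell(x^{i-1}y^{j-1}dx\,dy)$ is at least $\max(i/5,3i/10)$.
\end{enumerate}
\end{lem}
\begin{proof}
Putting $x=v^2$ exhibits $\cT_{-1/2}$ as a summand of the Gauss--Manin system of $v^{10}+v^4y^2+y^5$. The two faces of the Newton polygon of this curve have degrees $10$ and $20$, so the eigenvalues of its monodromy are $20$th roots of unity. For a plane curve the monodromy is semisimple at the eigenvalue $1$ (see \cite{AGV} for both facts). This proves (a).

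For $\beta\in\zz$, the quotient of the complex of index $\beta$ by that of index $\beta+1$ is acyclic unless $\beta=-1$. In that case its cohomology consists of two copies of the Gauss--Manin system of $y^5$. The complex of index $0$ lies in the ordinary twisted de Rham complex of $f_0$, with quotient that of $y^5$. The exponents of $y^5$ lie in $\frac15\zz$. So $\cT_\beta$ is regular, and its part with exponents in $\frac12+\zz$ is that of the Gauss--Manin system of $f_0$. Now $f_0$ has the topological type of A'Campo's curve \cite{AC}. Its monodromy has characteristic polynomial $(T-1)(T^5+1)^2$ and a Jordan block of size two at $-1$.

It follows that any non-zero horizontal form $\ell$ cuts out the kernel of $N$. For odd $m>0$ define $\gamma_1=1$ and $2\gamma_{m+2}=-m\gamma_m$, and put
\[
 \ell(x^{i-1}y^{j-1}dx\,dy)=\ell_{i,j}=\sum\frac{\gamma_m}{k!\,l!}\,z^{m/2-k-l}.
\]
The sum runs over $k,l\ge0$ such that $i+5k=j+5l$ is an odd number $m$. The power of $z$ equals $m/10+(i+j)/5$, and $m\ge\max(i,j)$. This gives convergence and the bound. Comparing coefficients, we find
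\begin{gather*}
 zi\,\ell_{i,j}+5\ell_{i+5,j}+2\ell_{i+2,j+2}=0=zj\,\ell_{i,j}+5\ell_{i,j+5}+2\ell_{i+2,j+2},\\
 z^2\partial_z\ell_{i,j}=-\ell_{i+5,j}-\ell_{i+2,j+2}-\ell_{i,j+5}.
\end{gather*}
So $\ell$ is well defined and horizontal. It is non-zero, as we see by taking $i=j$ odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
Put $r=61$, so that $h=x(u^3+x^{3r})$ and $f=u^3+f_0$. By Saito's criterion, the fields $x\partial_x+ru\partial_u$, $\partial_y$ and $(u^3+x^{3r})\partial_u$ form a basis of $\Theta(-\log D)$. Hence
\[
 Q_f=\cc\{x,y,u\}/\bigl(x\partial_xf_0+3ru^3,\ \partial_yf_0,\ u^2(u^3+x^{3r})\bigr).
\]
The two factors of the last generator contribute $2\cdot15$ and $3\cdot15$ to the length, so $\mu=75$. The module $\hat H$ is the quotient of $\cc[[x,y,u,z]]$ by the images of
\begin{align*}
 D_1&=x\partial_xf_0+3ru^3+z\bigl(x\partial_x+ru\partial_u+\tfrac{1-r}2\bigr),\qquad D_2=\partial_yf_0+z\partial_y,\\
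 D_3&=(u^3+x^{3r})(3u^2+z\partial_u)+\tfrac32zu^2 .
\end{align*}

We first integrate out $u$, using five formal expansions of $\int u^je^{u^3/z}(u^3+x^{3r})^{-1/2}du$. For $\varepsilon=0,1$, let $(m_j)_{j\ge0}$ be the sequence supported on $j\equiv\varepsilon\bmod3$ with $m_\varepsilon=1$ and $(j+\frac52)m_{j+3}=-(j+1)m_j$. For $\varepsilon=0,1,2$, let $(n_j)_{j\in\zz}$ be the sequence supported on $j\equiv\varepsilon\bmod3$ with $n_\varepsilon=1$ and $3n_{j+3}=-(j-\frac12)n_j$. Define $\cc[[x,y,z]]$-linear maps by
\[
 I_\varepsilon(u^j)=\sum_{k\ge0}\frac{m_{j+3k}}{k!}\,x^{r(j+3k-1/2)}z^{-k},\qquad
 J_\varepsilon(u^j)=\sum_{k\ge0}\binom{-1/2}{k}n_{j-3k}\,x^{3rk}z^{(j-1/2)/3-k}.
\]
In $I_\varepsilon$ we have expanded the exponential, and in $J_\varepsilon$ the square root. The recursions are the rules of integration by parts, so each of the five maps $I$ satisfies $ID_3=0$. Moreover
\[
 z^2\partial_zI(u^j)=-I(u^{j+3}),\qquad (r^{-1}x\partial_x+3z\partial_z)I(u^j)=(j-\tfrac12)I(u^j).
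\]
Hence $ID_1=(x\partial_xf_0+z(x\partial_x+\frac12))I$, and clearly $ID_2=D_2I$. The maps $g\mapsto I(g)\,x^{-1/2}dx\,dy$ therefore define a morphism of connections
\[
 \Psi\colon\cG\longrightarrow\cT_{-(r+1)/2}\oplus\cT_{(r-1)/2}\oplus\bigoplus_{\varepsilon=0}^2z^{(2\varepsilon-1)/6}\,\cT_{-1/2}.
\]

Evaluate the five maps on $1,u,u^2,u^3/z,u^4/z$. Divide $I_\varepsilon$ by $x^{r(\varepsilon-1/2)}$ and $J_\varepsilon$ by $z^{(2\varepsilon-1)/6}$. We obtain a matrix of power series in $x^{3r}/z$. After reordering, its constant term is triangular with non-zero diagonal. So $\Psi$ has dense image, and it is onto because the image is a subspace over $\cc((z))$. Both sides have dimension $75$, so $\Psi$ is an isomorphism.

Thus $\cG$ is regular. Let $N'$ be equal to $N$ for exponents in $\frac12+\zz$ and to zero for the others. By Lemma~\ref{plane}, $N'$ vanishes on the last three summands and has rank one on each of the first two. Its kernel is that of $(\ell_0,\ell_1)$, where $\ell_\varepsilon$ is $\ell$ composed with the component $I_\varepsilon$ of $\Psi$. Both $\bar\cG=\cG/\ker N'$ and $N'\cG$ have dimension two. Define the \emph{degree} of a lattice in either space as the leading exponent of a generator of its second exterior power.

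Let $\Lambda$ be the image of $\hat H$ in $\bar\cG$. The $k$th term of $I_\varepsilon(g)x^{-1/2}$ involves only monomials $z^ax^{i-1}y^{j-1}$ with $a\ge-k$ and $i\ge r(\varepsilon+3k-\frac12)$. By Lemma~\ref{plane}, $\ell_0$ has order at least $-r/10$ on $\hat H$, and $\ell_1$ has order at least $3r/20$. Hence
\begin{equation}\label{big}
 \deg\Lambda\ge r/20>3 .
\end{equation}
By (\ref{orth}), $K$ puts $N'\cG$ and $\bar\cG$ in duality, and $\hat H\cap N'\cG$ is the lattice dual to $\Lambda$. Let $\Lambda'\subset\bar\cG$ be its preimage under $N'$. As $N'$ preserves exponents and $n=3$,
\begin{equation}\label{six}
 \deg\Lambda+\deg\Lambda'=6 .
\end{equation}

Suppose that a conformal metric exists, and take $v$ as in Proposition~\ref{unique}. Let $\mathcal U$ be the span of $v$ over $z^{-1}\cc[z^{-1}]$. Then $\cG=\hat H\oplus\mathcal U$, and $\mathcal U$ is stable under $z^{-1}\ga$. The connection on the $\cc[z,z^{-1}]$-span of $v$ is regular at $0$ and at $\infty$, so this span is a sum of generalised eigenspaces. It follows that $N'\mathcal U\subset\mathcal U$. The image $\bar{\mathcal U}$ of $\mathcal U$ in $\bar\cG$ thus satisfies $\Lambda+\bar{\mathcal U}=\bar\cG$ and $\Lambda'\cap\bar{\mathcal U}=0$. With $\Lambda''=\Lambda\cap\Lambda'$ we get
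\[
 \dim_\cc\Lambda'/\Lambda''\ \le\ \dim_\cc\bar\cG/(\Lambda''+\bar{\mathcal U})\ \le\ \dim_\cc\Lambda/\Lambda'' .
\]
So $\deg\Lambda'\ge\deg\Lambda$, which contradicts (\ref{big}) and (\ref{six}).
\end{proof}

\begin{rem}
The last step is the mechanism of the classical reducible counterexamples to the Birkhoff problem, due to Gantmacher and Masani. When the threshold exceeds $1/2$, it is Proposition~\ref{hodge} that rules it out.
\end{rem}

\end{document}
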